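\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{The Tur\'an number of Berge-$K_4$ in quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Berge-$K_k$ in a hypergraph consists of $k$ vertices and $\binom k2$ distinct edges, one through each pair of these vertices. Gy\'arf\'as determined the largest size of a triple system with no Berge-$K_4$. We prove that for quadruple systems on $n$ points the maximum is $(\frac29+o(1))n^2$. More generally, for every $k\ge4$ the maximum number of edges in a $k$-uniform hypergraph with no Berge-$K_k$ is asymptotic to
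$$\frac{k(k-3)}{2(k-1)^2}\,n^2 .$$
It falls short of this value by an amount between $cn^{5/3}$ and $n^{2-c}$, and all nearly extremal hypergraphs have the same shape. For uniformities $r<k$ we obtain the exact answer for all but finitely many triples $(n,r,k)$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph. Following Gerbner and Palmer \cite{GP}, a hypergraph is a \emph{Berge-$G$} if its edges can be matched one-to-one with the edges of $G$ so that each of them contains its partner. We call $V(G)$ the \emph{core} and write $\B(G)$ for the family of these hypergraphs. The Tur\'an number $\ex_r(n,\B(G))$ is the maximum number of edges in an $r$-uniform hypergraph on $n$ vertices with no subhypergraph from $\B(G)$. Let $T_r(n,j)$ be the number of $r$-cliques in the balanced complete $j$-partite graph on $n$ vertices.

For $3\le r<k$ and large $n$, results of Mubayi \cite{M} and Pikhurko \cite{P} give $\ex_r(n,\B(K_k))=T_r(n,k-1)$. Maherani and Shahsiah \cite{MS} covered all $n$ when $r=3$ and $k\ge13$. Gy\'arf\'as \cite{Gy} showed that $\ex_3(n,\B(K_4))=T_3(n,3)$ for $n\ge6$; see Zhu, Kang, Ni and Shan \cite{ZKNS} for a correction to the proof. Gerbner, Methuku and Palmer \cite{GMP} proved that for all $n,r,k$,
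\begin{equation}\label{gmp}
\ex_r(n,\B(K_k))\le\max\{T_2(n,k-1),\,T_r(n,k-1)\}.
\end{equation}
This settles the case $k\ge r+3$, and for each $r\ge3$ it leaves only finitely many values of $n$ open when $k=r+1$ or $k=r+2$. Gerbner \cite{Ge} gained one more edge in those cases.

At $r=k$ the Tur\'an hypergraph has no edges and the problem changes. The Tur\'an number is quadratic: it is at most $T_2(n,k-1)$ by \cite{GP}, and it is $\Omega(n^2)$ by a construction of Gr\'osz, Methuku and Tompkins \cite{GMT}. For $k=3$ it equals $\lfloor n^2/8\rfloor$, see Gy\H ori \cite{G}. To our knowledge the leading coefficient has not been determined for any $k\ge4$, and for Berge-$K_4$ in quadruple systems the best upper bound was essentially $n^2/3$. We determine the coefficient for every $k$. Set
$$f_k(n)=\frac{k(k-3)}{2(k-1)^2}\,n^2 .$$

\begin{theorem}\label{main}
For every $k\ge4$ there is $c>0$ such that for all large $n$,
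$$f_k(n)-n^{2-c}\le \ex_k(n,\B(K_k))\le f_k(n)-cn^{5/3}.$$
\end{theorem}

\begin{corollary}\label{cor}
$\ex_4(n,\B(K_4))=(\frac29+o(1))n^2$.
\end{corollary}

Note that the upper bound in Theorem \ref{main} rules out an exact formula of the kind found for triple systems: the Tur\'an number is not within $O(n)$ of any polynomial.

The upper bound comes from a description of the nearly extremal hypergraphs. A \emph{block} of a $k$-uniform hypergraph is a set of $k-1$ vertices that lies in exactly $\binom{k-1}2-1$ edges and meets every other edge in at most one vertex. For $k=4$ it is a triple lying in two quadruples, whose pairs are covered by no other quadruple.

\begin{theorem}\label{stab}
For every $k\ge4$ there is $C$ such that the following holds for large $n$. Suppose that $t\ge1$ and $H$ is a $\B(K_k)$-free $k$-uniform hypergraph with $n$ vertices and at least $f_k(n)-tn$ edges. Then $t\ge n^{2/3}/C$. Moreover, the vertices can be partitioned into $V_1,\dots,V_{k-1},Z$ with $|Z|\le Ct$ so that all but $Ctn$ edges consist of a vertex of $Z$ and a block with one vertex in each $V_i$.
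\end{theorem}

We also treat the small values of $n$ left open by (\ref{gmp}).

\begin{theorem}\label{small}
If $r$ is large enough and $k\in\{r+1,r+2\}$, then for every $n$,
$$\ex_r(n,\B(K_k))=\max\left\{T_r(n,k-1),\ \min\left\{\binom nr,\binom k2-1\right\}\right\}.$$
\end{theorem}

Together with (\ref{gmp}), this determines $\ex_r(n,\B(K_k))$ for all but finitely many triples with $3\le r<k$. Some restriction on $r$ is necessary. Take a quadruple $S$ and three further vertices, and join each of these to three triples of $S$. With $S$ we get ten quadruples on seven vertices, while the formula gives nine for $k=5$. There is no Berge-$K_5$, since only four vertices have degree at least four.

We do not determine the exponent of the error term in Theorem \ref{main}, and our results do not cover uniformities $r>k$.

A set $J$ of pairs is \emph{deficient} in $H$ if fewer than $|J|$ edges of $H$ contain a pair from $J$. By Hall's theorem, $H$ is $\B(K_k)$-free if and only if every $k$-set of vertices contains a deficient set of pairs. Matching arguments of this kind are standard in the subject, see \cite{GMP}. The \emph{multiplicity} $\mu(\pi)$ of a pair $\pi$ is the number of edges containing it.

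Theorem \ref{stab} is proved by weighting the pairs of small multiplicity and applying the usual stability method to the graph they form. The lower bound in Theorem \ref{main} uses a coloring of arithmetic progressions by norms, in the spirit of Behrend \cite{Be}. The idea of discarding pairs in atypical position and then expanding a squared norm is taken from Fox and Loh \cite{FL} and from Alon, Moitra and Sudakov \cite{AMS}. The latter paper also uses error-correcting codes for a related purpose.

\section{Proof of Theorem \ref{stab} and the upper bound}

In this section and the next, $k\ge4$ is fixed and implied constants depend only on $k$. Put
$$m=k-1,\qquad q=\binom m2,\qquad h=\binom k2,\qquad \lambda=\frac q{q-1}.$$
Then $q\ge3$ and $f_k(n)=(q-1)n^2/m^2$.

Let $H$ be a $\B(K_k)$-free $k$-uniform hypergraph on a set $V$ of $n$ vertices. A pair $\pi$ is \emph{light} if $1\le\mu(\pi)<h$ and \emph{heavy} if $\mu(\pi)\ge h$. Let $G$ be the graph of light pairs, and let $G_0\subseteq G$ be the graph of pairs that lie in blocks. An edge of $H$ is \emph{standard} if it consists of a block and a vertex, the \emph{apex}, that forms a heavy pair with every vertex of the block.

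Define the weight of an edge $e$ by
$$w(e)=\sum_{\pi\subset e,\ \pi\text{ light}}\frac1{\mu(\pi)} .$$
The weights of all edges add up to $|E(G)|$.

\begin{lemma}\label{weight}
Standard edges have weight $\lambda$. All other edges have weight at least $\lambda+1/h!$.
\end{lemma}

\begin{proof}
The first statement is clear. Both $\lambda$ and the weights are multiples of $1/h!$, so it is enough to show that an edge $e$ with $w(e)\le\lambda$ is standard. Let $J$ be a deficient set of $j$ pairs inside $e$. These pairs have multiplicity between $1$ and $j-1$, so $j\ge2$ and they are light.

Suppose that $j>q$. At most $j-2$ edges other than $e$ contain a pair from $J$, and each of them contains at most $q$ pairs of $e$. Hence $\sum_{\pi\in J}\mu(\pi)\le j+(j-2)q$, and the Cauchy--Schwarz inequality gives
$$w(e)\ge\frac{j^2}{j+(j-2)q}.$$
The right side exceeds $\lambda$ exactly when $(q-1)j^2-q(q+1)j+2q^2>0$. This polynomial in $j$ equals $q^2-2q-1>0$ at $j=q+1$ and increases from there on, a contradiction.

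Thus $j\le q$ and $w(e)\ge j/(j-1)\ge\lambda$, so equality holds throughout. It follows that $j=q$, that all pairs of $J$ have multiplicity $q-1$, and that the other pairs of $e$ are heavy. Since $J$ is deficient, its pairs all lie in the same $q-1\ge2$ edges. Two edges share at most $m$ vertices, so $J$ is the set of all pairs of an $m$-set. This set is a block and $e$ is standard.
\end{proof}

\begin{proposition}\label{blocks}
Two blocks share at most one vertex. If every pair of a $k$-set $X$ is heavy or belongs to $G_0$, then $X$ contains a block.
\end{proposition}

\begin{proof}
If two blocks share a pair, then the $q-1\ge2$ edges through this pair contain their union. This is impossible, as the union has at least $k$ vertices. In particular, an edge contains at most one block.

Suppose that $X$ contains no block. Then each block has at most $\binom{m-1}2\le q-1$ pairs in $X$, and we assign to them distinct edges containing that block. The heavy pairs of $X$ can then be given unused edges greedily. We get a Berge-$K_k$, a contradiction.
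\end{proof}

The graph $G$ may contain $K_k$, but not inside a subgraph of large minimum degree. Set $\eta=1/(10m^2)$, and fix an integer $n_1>kh^2/\eta$.

\begin{lemma}\label{clique}
If $|U|\ge n_1$ and $G[U]$ has minimum degree at least $(1-\frac1m-\eta)|U|$, then $G[U]$ contains no $K_k$.
\end{lemma}

\begin{proof}
Suppose that $v_1,\dots,v_k$ is a clique of $G[U]$. Let $A_i$ be the set of vertices of $U$ adjacent to all $v_j$ with $j\ne i$. Call the position $i$ \emph{free} if $|A_i|\ge\eta|U|$.

We claim that at most two positions are not free. Assume that $1,2,3$ are not free. Give the value $\frac12$ to $v_1,v_2,v_3$ and the value $1$ to the other $v_j$, for a total of $m-\frac12$. Count each vertex as its own non-neighbor. Every vertex of $U\setminus(A_1\cup A_2\cup A_3)$ has non-neighbors of total value at least $1$ in the clique, while each $v_j$ has at most $(\frac1m+\eta)|U|$ non-neighbors in $U$. Therefore
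$$1-3\eta\le\left(m-\tfrac12\right)\left(\tfrac1m+\eta\right),$$
that is, $\frac1{2m}\le(m+\frac52)\eta$. This is false, proving the claim.

The edges of $H$ containing a pair of the clique cover at most $kh^2<\eta|U|$ vertices. So at a free position $i$ we can replace $v_i$ by a vertex of $A_i$ that lies in none of these edges. The claim applies again to the new clique. Hence we can make successive replacements at $k-2$ different positions.

Any three vertices of the final clique include a new one. By the choice of the last of the three to be introduced, no edge of $H$ contains all of them. Thus the edges covering the pairs of the final clique are distinct, and $H$ contains a Berge-$K_k$, a contradiction.
\end{proof}

For $X\subseteq V$ put $\Phi(X)=q|X|^2/m^2-|E(G[X])|$.

\begin{lemma}\label{clean}
If $n$ is large and $\Phi(V)\le\eta n^2/4$, then there is $U\subseteq V$ such that $G[U]$ is $m$-partite with minimum degree at least $(1-\frac1m-\eta)|U|$, and
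$$0\le\Phi(U)\le\Phi(V)-(n-|U|)\frac{\eta n-1}2 .$$
\end{lemma}

\begin{proof}
Starting from $V$, delete vertices one at a time: if $i>n_1$ vertices remain and one of them has degree less than $(1-\frac1m-\eta)i$ among them, delete it. This step decreases $\Phi$ by more than
$$\left(1-\tfrac1m\right)\left(i-\tfrac12\right)-\left(1-\tfrac1m-\eta\right)i\ge\eta i-\tfrac12 .$$
Let $U$ be the final set. Summing over $|U|<i\le n$ gives the stated upper bound on $\Phi(U)$. If $|U|=n_1$, this bound is less than $-n_1^2$ for large $n$, which is impossible. So $|U|>n_1$, and $G[U]$ has the stated minimum degree.

By Lemma \ref{clique}, $G[U]$ has no $K_{m+1}$, and Tur\'an's theorem gives $\Phi(U)\ge0$. By the theorem of Andr\'asfai, Erd\H os and S\'os \cite{AES}, a $K_{m+1}$-free graph on $U$ with minimum degree greater than $\big(1-\frac1m-\frac1{m(3m-1)}\big)|U|$ is $m$-partite. This applies to $G[U]$.
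\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\varepsilon>0$ be small in terms of $k$. If $t>\varepsilon n$, take $Z=V$; the theorem holds with any $C\ge1/\varepsilon$, since $H$ has at most $n^2$ edges by (\ref{gmp}). So assume $t\le\varepsilon n$. The implied constants below do not depend on $\varepsilon$.

Let $N_0$ be the number of non-standard edges. By Lemma \ref{weight},
$$|E(G)|\ge\lambda(f_k(n)-tn)+N_0/h!,\qquad\text{that is,}\qquad \Phi(V)+N_0/h!\le\lambda tn.$$
Hence Lemma \ref{clean} applies. It shows that $\Phi(V)\ge0$ and gives a set $U$ with
$$N_0=O(tn),\qquad \Phi(U)=O(tn),\qquad n-|U|=O(t).$$
Let $U_1,\dots,U_m$ be the classes of $G[U]$. Each has at most $(\frac1m+\eta)|U|$ vertices, so each has at least $0.9|U|/m$ vertices.

Call a pair \emph{missing} if it joins two different classes and does not belong to $G_0$. At most $\Phi(U)$ pairs between the classes lie outside $G$. Every pair of $G$ outside $G_0$ lies in a non-standard edge. Thus there are $O(tn)$ missing pairs. Let $Z$ consist of $V\setminus U$ and the vertices in more than $n/(4m^2)$ missing pairs, and put $V_i=U_i\setminus Z$. Then $|Z|=O(t)$, and $|V_i|\ge n/(2m)$ since $\varepsilon$ is small. We prove three statements.

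\begin{itemize}
\item \emph{1. No $V_i$ contains a heavy pair.}

Suppose that $xx'$ is a heavy pair in $V_1$. Choose $v_i\in V_i$ for $i=2,\dots,m$ in turn, adjacent in $G_0$ to $x$, $x'$ and the vertices already chosen. There are at least $n/(4m)$ choices at each step. So we may take $v_3$ outside the block containing $xv_2$ and outside the block containing $x'v_2$. By Proposition \ref{blocks}, the set $\{x,x',v_2,\dots,v_m\}$ contains a block. This block omits $x$ or $x'$, as $xx'$ is heavy. It therefore contains $\{x',v_2,v_3\}$ or $\{x,v_2,v_3\}$, contrary to the choice of $v_3$.

\item \emph{2. All but $O(tn)$ edges are standard, with apex in $Z$ and with one vertex in each $V_i$.}

By Proposition \ref{blocks}, a vertex lies in at most $n$ blocks. So at most $(q-1)n|Z|=O(tn)$ edges contain a block meeting $Z$. In any other standard edge the block is a clique of $G[U]$, so it has one vertex in each $V_i$. The apex is then in $Z$ by statement 1.

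\item \emph{3. $n^2=O(t^3)$.}

For a suitable constant $C_1$, at most $n/(4m^2)$ vertices lie in more than $C_1t$ missing pairs. Blocks containing such vertices lie in at most $f_k(n)/4$ edges. Discard these from the edges described in statement 2. Since $\varepsilon$ is small, at least $f_k(n)/2$ edges remain.

Fix $s\in Z$ and consider the remaining edges with apex $s$. Let $\{x_1,\dots,x_m\}$, with $x_i\in V_i$, be the block of one of them. Suppose that $y\in V_1$ lies in any of these edges and is adjacent in $G_0$ to $x_2,\dots,x_m$. By Proposition \ref{blocks}, the set $\{s,y,x_2,\dots,x_m\}$ contains a block. All pairs at $s$ in this set are heavy, so the block is $\{y,x_2,\dots,x_m\}$. It contains $x_2x_3$, whence $y=x_1$.

Consequently the edges under consideration cover at most $1+(m-1)C_1t$ vertices of $V_1$. The same holds for $V_2$. A block is determined by its vertices in $V_1$ and $V_2$, so there are $O(t^2)$ such edges. Summing over $s\in Z$ gives $f_k(n)/2=O(t^3)$.
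\end{itemize}
Statements 2 and 3 prove the theorem.
\end{proof}

The upper bound in Theorem \ref{main} follows by taking $t=cn^{2/3}$ with $c<1/C$.

\section{Proof of the lower bound}

By Theorem \ref{stab}, we need pair-disjoint blocks covering almost all pairs of a complete $m$-partite graph, and few apices. The difficulty is that the neighborhood of an apex must contain no $m$-clique other than a block, even when its pairs are covered by edges with other apices. The next lemma achieves this.

\begin{lemma}\label{color}
There is $c'>0$ such that for large $n$ there exist disjoint sets $V_1,\dots,V_m$, a family $\cL$ of $m$-sets with one vertex in each $V_i$, and a coloring of $\cL$ with $L$ colors, with the following properties.
\begin{itemize}
\item[(a)] $|V_1|+\dots+|V_m|+(q-1)L\le n$ and $|\cL|\ge n^2/m^2-O(n^{2-c'})$.
\item[(b)] Two members of $\cL$ share at most one vertex.
\item[(c)] Let $s$ be a color and let $y_i\in V_i$ for $1\le i\le m$. If each $y_i$ lies in a member of color $s$, and each pair $y_iy_j$ lies in some member of $\cL$, then $\{y_1,\dots,y_m\}\in\cL$.
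\end{itemize}
\end{lemma}

\begin{proof}
Fix a prime $p\ge(4\cdot3^m)^2$. Let $d$ be the largest integer with $p^{11d/10}\le n$, and let $\ell$ be the largest integer with $\ell\equiv1\pmod{m!}$ and $(m\ell+1)p^d\le n$. Let each $V_i$ be a copy of the group
$$W=\Z_p^d\times\Z_\ell .$$
Then $\ell=\Theta(p^{d/10})$ and
\begin{equation}\label{size}
n-O(n^{10/11})\le m|W|\le n-p^d .
\end{equation}

A \emph{progression} is a sequence $(x_1,\dots,x_m)$ with $x_i\in V_i$ and $x_{i-1}-2x_i+x_{i+1}=0$ for $1<i<m$. The order of $W$ is coprime to $m!$, so any two vertices from different sets $V_i$ lie in exactly one progression. In particular there are $|W|^2$ progressions, and any two terms of a random progression are independent and uniform.

\smallskip\noindent
\emph{The family.} For $x\in W$, let $\bar x\in\{0,\dots,p-1\}^d$ be the integer vector representing the first component of $x$. Call a pair $x,y$ \emph{typical} if
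$$\left|\langle\bar x,\bar y\rangle-\frac{d(p-1)^2}4\right|\le\frac d{200}.$$
For independent uniform $x,y$, the inner product is a sum of $d$ independent terms from $[0,p^2]$, each of mean $(p-1)^2/4$. By Hoeffding's inequality, the pair fails to be typical with probability at most $2\exp(-d/(20000p^4))=n^{-\Omega(1)}$.

Let $\cL$ consist of the progressions in which all pairs are typical. Then (b) holds, and (\ref{size}) gives the bound on $|\cL|$ in (a).

\smallskip\noindent
\emph{The coloring.} Call a vector of $\Z_p^d$ \emph{sparse} if it has at most $d/10$ nonzero coordinates. Let $\cC$ be a maximal subspace of $\Z_p^d$ containing no nonzero sparse vector. By maximality, every coset of $\cC$ contains a sparse vector. Hence the subgroup $W_0=\cC\times\{0\}$ has index at most $2^dp^{d/10}\ell$ in $W$.

The color of $(x_1,\dots,x_m)\in\cL$ is the following list:
\begin{itemize}
\item the cosets $x_j+W_0$ for $1\le j\le m$;
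\item the vectors $z_i=(\bar x_{i-1}-2\bar x_i+\bar x_{i+1})/p\in\{-1,0,1\}^d$ for $1<i<m$;
\item the integers $\|\bar x_j\|^2$ and $\langle\bar x_j,z_i\rangle$ for $1\le j\le m$ and $1<i<m$.
\end{itemize}
The first two cosets determine the others. Thus
$$L\le(2^dp^{d/10}\ell)^2\,3^{md}\,d^{O(1)}\le(4\cdot3^m)^d\,p^{2d/5}\,d^{O(1)}\le p^{9d/10}d^{O(1)}.$$
So $(q-1)L\le p^d$ for large $n$, and (a) follows from (\ref{size}).

\smallskip\noindent
\emph{Property (c).} Let $(x_1,\dots,x_m)$ be a member of color $s$, with vectors $z_i$. Each $y_j$ is the $j$-th term of a member of the same color. Therefore, for all $i$ and $j$,
\begin{equation}\label{same}
y_j\in x_j+W_0,\qquad \|\bar y_j\|^2=\|\bar x_j\|^2,\qquad \langle\bar y_j,z_i\rangle=\langle\bar x_j,z_i\rangle .
\end{equation}
Fix $1<i<m$ and consider the integer vector
$$\delta=\bar y_{i-1}-2\bar y_i+\bar y_{i+1}-pz_i .$$
The same expression with $x$ in place of $y$ is zero. Expand the squared norms of both expressions. By (\ref{same}), the two expansions can differ only in the terms
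$$-4\langle\bar y_{i-1},\bar y_i\rangle-4\langle\bar y_i,\bar y_{i+1}\rangle+2\langle\bar y_{i-1},\bar y_{i+1}\rangle$$
and their counterparts for $x$. All pairs involved are typical, so corresponding inner products differ by at most $d/100$. Hence $\|\delta\|^2\le d/10$, and $\delta$ has at most $d/10$ nonzero coordinates.

On the other hand, $y_{i-1}-2y_i+y_{i+1}\in W_0$ by (\ref{same}). Its first component is $\delta$ reduced modulo $p$, a sparse vector of $\cC$. So $y_{i-1}-2y_i+y_{i+1}=0$. Thus $(y_1,\dots,y_m)$ is a progression, and since its pairs are typical it belongs to $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Take the family from Lemma \ref{color} and add $q-1$ new vertices for each color. The edges of $H$ are the sets $B\cup\{v\}$, where $B\in\cL$ and $v$ is a new vertex belonging to the color of $B$. By (a), $H$ has at most $n$ vertices and
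$$(q-1)|\cL|\ge f_k(n)-O(n^{2-c'})$$
edges. Add isolated vertices to reach $n$.

Suppose that $H$ contains a Berge-$K_k$. No edge contains two new vertices or two vertices of the same $V_i$. So the core consists of one new vertex, belonging to some color $s$, and one vertex $y_i$ from each $V_i$. These satisfy the hypothesis of (c), so $\{y_1,\dots,y_m\}\in\cL$. By (b), only $q-1$ edges contain any of the $q$ pairs $y_iy_j$, a contradiction. This proves the lower bound in Theorem \ref{main} for every $c<c'$. The corollary is the case $k=4$.
\end{proof}

\section{Proof of Theorem \ref{small}}

We use Zykov's theorem \cite{Z}: a $K_{j+1}$-free graph on $n$ vertices has at most $T_r(n,j)$ cliques of size $r$. Asymptotic notation now refers to $r\to\infty$.

\begin{proof}
Put $T=T_r(n,k-1)$. The lower bound is given by the balanced complete $(k-1)$-partite $r$-uniform hypergraph and by hypergraphs with fewer than $\binom k2$ edges. If $n<k$, then $T=\binom nr$ and we are done. So let $n\ge k$, and suppose that $H$ is a $\B(K_k)$-free $r$-uniform hypergraph with $n$ vertices and $N$ edges, where $N>T$ and $N\ge\binom k2$.

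By (\ref{gmp}), $T_r(n,r)\le T<N\le n^2$. For $n\ge2r$ and large $r$ we have $T_r(n,r)\ge\lfloor n/r\rfloor^r>n^2$. Hence $n=r+b$ with $b<r$, and $T_r(n,r)=2^b$ gives $b=O(\log r)$. With $a=n-k+1$,
\begin{equation}\label{T}
T=\begin{cases}2^a&\text{if }k=r+1,\\ 2^a(r+1-a/2)&\text{if }k=r+2.\end{cases}
\end{equation}

Let the graph $R$ be the union of all minimal deficient sets that lie within some $k$-set of vertices. Then $R$ has no independent $k$-set.

\begin{itemize}
\item \emph{1. $R$ has at most $2bn$ pairs.}

Let $J$ be one of the sets forming $R$. Since $|J|\le\binom k2\le N$, some edge of $H$ contains no pair from $J$. The $b$ vertices outside that edge meet all pairs of $J$, so $|J|\le bk$. Thus all pairs of $R$ have multiplicity less than $bk$. Every edge contains at least one of any $b+1$ disjoint pairs, and $(b+1)bk<N$. Hence $R$ has no $b+1$ disjoint pairs, and at most $2b$ vertices meet all its pairs.

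\item \emph{2. At most $2bn$ edges of $H$ contain a pair of $R$.}

Build $R$ by adding the sets $J$ one at a time. Suppose that $J$ is not contained in the current union $R'$. By minimality, $J\cap R'$ is not deficient. So fewer than $|J\setminus R'|$ edges contain a pair from $J$ but none from $R'$. By induction, the number of edges containing a pair of $R$ is at most the number of pairs in $R$.

Since $bn=o(N)$, it follows that $R$ has at least $(1-o(1))N\ge(1-o(1))T$ independent $r$-sets. By Zykov's theorem it has at most $T$ of them. Hence $T\ge(1-o(1))\binom k2$, and $a\ge2$ by (\ref{T}).

\item \emph{3. $R$ is a matching with $a$ pairs.}

Suppose that a vertex $v$ has degree at least two in $R$. Its other non-neighbors number at most $n-3$ and contain no independent $(k-1)$-set. Count separately the independent $r$-sets that avoid $v$ and those that contain it. By Zykov's theorem and formula (\ref{T}), with $a-1$ and $a-2$ in place of $a$, there are at most
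$$T_r(n-1,k-1)+T_{r-1}(n-3,k-2)=\left(\tfrac12+\tfrac14+o(1)\right)T$$
of them, a contradiction. So $R$ is a matching. It has at least $a$ pairs because it has no independent $k$-set. If it has more, then it has no independent $(k-1)$-set, and at most $T_r(n,k-2)$ independent $r$-sets. This number is $0$ for $k=r+1$ and $2^{a+1}=o(T)$ for $k=r+2$, again a contradiction.
\end{itemize}

Thus the complement of $R$ is the balanced complete $(k-1)$-partite graph. Each pair $\pi$ of $R$ extends to a $k$-set containing no other pair of $R$. A minimal deficient set inside this $k$-set must be $\{\pi\}$, so $\mu(\pi)=0$. Therefore all edges of $H$ are independent in $R$ and $N\le T$. This contradiction proves the theorem.
\end{proof}

\end{document}
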